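\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\N}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Tubes around nodal sets]{A short proof of the volume bounds for tubes around nodal sets in the smooth setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi_\lambda$ be a Laplace eigenfunction on a smooth closed Riemannian manifold. Using Logunov's work on Yau's conjecture, Georgiev and Mukherjee showed that, for $\delta$ below the wavelength, the $\delta$-neighbourhood of the nodal set has volume between $C_1\lambda^{1/2-\epsilon}\delta$ and $C_2\lambda^\kappa\delta$.

We give a short proof of both bounds and replace the loss $\lambda^{-\epsilon}$ by a power of $\log\lambda$. Apart from textbook elliptic estimates, we quote only the monotonicity of the frequency function and the doubling inequality of Donnelly and Fefferman. The main observation is that the points of nearly maximal frequency lie close to a plane of codimension two.
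\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n$. Let $\varphi_\lambda\not\equiv0$ be a real solution of $-\Delta\varphi_\lambda=\lambda\varphi_\lambda$ with $\lambda>0$, and let $N_\varphi=\{\varphi_\lambda=0\}$ be its nodal set.

We write $|S|$ for the volume of $S$. The positive constants $c,C$ may change at each occurrence; they depend on $(M,g)$ but not on the eigenfunction. The notation $X\lesssim Y$ stands for $X\le CY$. Since the spectrum is discrete, $\lambda\gtrsim1$.

\subsection{Tubular neighbourhoods}
Our subject is the volume of
\[
T_{\varphi,\delta}:=\{x\in M:\dist(x,N_\varphi)<\delta\}.
\]
As $\delta\to0$, this leads to Yau's conjecture that $\mathcal H^{n-1}(N_\varphi)$ is comparable to $\sqrt\lambda$. For real-analytic metrics the conjecture was proved by Donnelly and Fefferman \cite{DF}, and Jakobson and Mangoubi \cite{JM} showed that $|T_{\varphi,\delta}|$ is then comparable to $\sqrt\lambda\,\delta$ for $\delta\lesssim\lambda^{-1/2}$. For smooth metrics, Logunov obtained the conjectured lower bound \cite{L1} and a polynomial upper bound \cite{L2}. According to the recent preprint \cite{O}, the exponent of the upper bound cannot in general be $1/2$.

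The corresponding result for tubes is the main theorem of Georgiev and Mukherjee.

\begin{theorem}[\cite{GM}]\label{thm:GM}
There are $r_0,\kappa,C_2>0$, and for each small $\epsilon>0$ there is $C_1(\epsilon)>0$, all depending on $(M,g)$, such that
\[
C_1(\epsilon)\lambda^{1/2-\epsilon}\delta\le|T_{\varphi,\delta}|\le C_2\lambda^\kappa\delta,\qquad 0<\delta<r_0/\sqrt\lambda .
\]
\end{theorem}

We prove the following statement, which contains Theorem \ref{thm:GM}.

\begin{theorem}\label{thm:main}
There are positive constants $r_0,\alpha,\kappa,C_1,C_2$, depending only on $(M,g)$, such that for all $0<\delta<r_0/\sqrt\lambda$,
\begin{equation}\label{low}
|T_{\varphi,\delta}|\ge C_1\frac{\sqrt\lambda\,\delta}{\log^\alpha(2+\lambda)}
\end{equation}
and
\begin{equation}\label{up}
|T_{\varphi,\delta}|\le C_2\lambda^\kappa\delta .
\end{equation}
\end{theorem}

\subsection{Relation to earlier work}
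The only earlier proof of Theorem \ref{thm:GM} that we know is the one in \cite{GM}, and it depends on most of \cite{L1,L2}. Its upper bound combines the main theorems of those two papers. Its lower bound uses Logunov's refined count of cubes with large doubling index. Behind these results stand the simplex lemma, the hyperplane lemma, stability for the Cauchy problem, several iterations over cubes, and the estimate of Hardt and Simon \cite{HaSi}.

None of these results is used here. One lemma, Lemma \ref{lem:flat}, takes the place of the simplex and hyperplane lemmas. It gives codimension two at once, so that a single recursion yields a moment estimate (Theorem \ref{thm:cubes}) from which both bounds follow. The same lemma handles all frequencies down to $3/2$, below which the nodal set is locally a graph. In the lower bound, the selection of a spherical layer and the growth lemmas near a maximum point are replaced by maximizing one function.

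Several ideas are borrowed. Counting cubes of large frequency and comparing the vertices of a simplex with its barycentre come from \cite{L2}. Counting zeros along tunnels is the method of \cite{L1}; see also \cite{LPS}. Iterating over balls until the scale $\delta$ is reached is the scheme of \cite{GM}. For bounded frequency, Lemma \ref{lem:flat} is the cone-splitting principle of \cite{CNV}; the point here is its uniformity for large frequency. That part rests on the classical commutator proof of Carleman estimates \cite[Chapter VIII]{Ho}, which we include.

For harmonic functions in Euclidean space, Foster and Gallegos \cite{FG} reached the codimension two threshold in the related problem of propagation of smallness for gradients. Also in Euclidean space, Wang \cite{W} proved sharp lower bounds for nodal and positivity sets, using limits of normalized logarithms and holomorphic extension.

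\section{Auxiliary results about the frequency function}\label{sec:aux}

Put $d=n+1$. The function $u(x,t)=e^{\sqrt\lambda t}\varphi_\lambda(x)$ is harmonic on $\bar M=M\times\RR$, and its zero set is $Z=N_\varphi\times\RR$. We keep the letter $g$ for the product metric, and write $B_g(x,r)$ for geodesic balls in $\bar M$. Define
\[
h(x,r)=\Big(r^{1-d}\int_{\pa B_g(x,r)}u^2\Big)^{1/2},\qquad
\beta(x,r)=e^{C_0r}\,\frac{r\int_{B_g(x,r)}|\nabla u|^2}{\int_{\pa B_g(x,r)}u^2}.
\]
We call $\beta$ the frequency. The following are the two classical facts that we quote.

\begin{theorem}
There are $C_0,r_1>0$, depending only on $(M,g)$, such that:
\begin{enumerate}
\item \textup{(Garofalo--Lin \cite{GL})} for each $x\in\bar M$, the function $\beta(x,\cdot)$ is nondecreasing on $(0,r_1]$;
\item \textup{(Donnelly--Fefferman \cite{DF})} for each geodesic ball $B\subset M$ of radius at most $r_1$, one has $\sup_{2B}|\varphi_\lambda|\le e^{C\sqrt\lambda}\sup_B|\varphi_\lambda|$.
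\end{enumerate}
\end{theorem}

Green's formula gives $r\pa_r\log h=e^{-C_0r}\beta+O(r)$. Hence, for $0<r<R\le r_1$,
\begin{equation}\label{eq:h}
e^{-C_0R}\beta(x,r)\log\frac Rr-CR\le\log\frac{h(x,R)}{h(x,r)}\le\beta(x,R)\log\frac Rr+CR .
\end{equation}
In particular $h(x,r)\lesssim h(x,R)$. The interior $L^2$--$L^\infty$ estimate therefore gives, for $\sigma>0$ and $(1+\sigma)r\le r_1$,
\begin{equation}\label{eq:sup}
h(x,r)\lesssim\sup_{B_g(x,r)}|u|\le C_\sigma\, h(x,(1+\sigma)r).
\end{equation}
The function $u$ inherits the doubling inequality of $\varphi_\lambda$. After decreasing $r_1$, we thus obtain from \eqref{eq:h} and \eqref{eq:sup} that
\begin{equation}\label{eq:DF}
\beta(x,r)\lesssim\sqrt\lambda,\qquad r\le r_1 .
\end{equation}

We also recall why every point of $M$ is within $C/\sqrt\lambda$ of $N_\varphi$. If $\varphi_\lambda$ has no zero in a ball of radius $R\le r_1$, then Harnack's inequality for $u$ in the $t$ direction gives $e^{\sqrt\lambda R/2}\lesssim1$. This settles large $\lambda$. For bounded $\lambda$ it is enough that $N_\varphi\neq\emptyset$, which holds because $\int_M\varphi_\lambda=0$.

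Cover $M\times[0,1]$ by finitely many compact sets $V$, each lying in a chart where $\frac12|\xi|\le|\xi|_g\le2|\xi|$. We work in one such chart at a time, and let constants depend on it. Choose $r_2\le\min(r_1,1)/100$ so that the $100r_2$-neighbourhood of $V$ is relatively compact in the chart. A Euclidean ball, or a closed Euclidean cube of any orientation, is called \emph{small} if it has diameter at most $r_2$ and lies within distance $r_2$ of $V$.

We write $B(x,r)$ for Euclidean balls, $S_\delta$ for the Euclidean $\delta$-neighbourhood of a set $S$, and $m(x,r)=\sup_{B(x,r)}|u|$. Since $B(x,r/2)\subset B_g(x,r)\subset B(x,2r)$, the estimates \eqref{eq:h} and \eqref{eq:sup} give, for $x$ within $r_2$ of $V$ and $r\le R\le r_2$,
\begin{gather}
\log\frac{m(x,R)}{m(x,r)}\le\beta(x,4R)\log\frac{8R}r+C,\label{eq:growth}\\
\beta(x,r)\lesssim1+\log\frac{m(x,4r)}{m(x,r/4)}.\label{eq:freq}
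\end{gather}
Finally, for a small cube $Q$ of side $\ell(Q)$, set
\[
\N(Q)=\max_{x\in Q}\beta(x,\ell(Q)).
\]
By monotonicity, $\N(q)\le\N(Q)$ whenever $q\subset Q$.

\section{Volume of the tube: Theorem \ref{thm:main}}

\subsection{Idea of proof}
Both bounds come from the following estimate, which is proved in the Appendix.

\begin{theorem}\label{thm:cubes}
There are an integer $A\ge2$ and a number $p\ge1$, independent of the eigenfunction, with the following property. If $K$ is a power of $A$ and a small cube $Q$ is divided into $K^d$ equal cubes $q$, then
\[
\sum_{q:\ \N(q)>3/2}\N(q)^p\lesssim K^{d-3/2}\,\N(Q)^p .
\]
\end{theorem}

What matters is that $d-3/2<d-1$. For the lower bound, this means that most of the $K^{d-1}$ columns of subcubes meet no cube of large frequency. If $u$ grows quickly along such a column, Harnack's inequality forces many zeros. For the upper bound, we subdivide until the frequency drops to $3/2$, and the contributions of successive generations form a geometric series.

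\subsection{Proof of Theorem \ref{thm:main}}
The lower bound is an iteration of the following alternative.

\begin{lemma}\label{lem:alt}
Let $L=C\log^{8dp+2}(2+\lambda)$, with $C$ sufficiently large. For every small ball $B$ of radius $R$ centred at a zero of $u$, one of the following holds:
\begin{enumerate}
\item[(I)] $|Z_\delta\cap B|\gtrsim\delta R^{d-1}$ for all $\delta\le R$;
\item[(II)] for some $\rho\in[R/L,R/2]$, the ball $B$ contains at least $(R/\rho)^{d-1}$ disjoint balls of radius $\rho$ centred at zeros of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $B=B(0,1)$, and rescale the arguments of $m$ and $\beta$ accordingly. Put $\psi(s)=\exp\frac1{1-s}$, and let $y\in B$ maximize $|u(x)|e^{-\psi(|x|)}$. Multiply $u$ by a constant so that $u(y)=1$, and set $D=\psi(|y|)$. Then
\begin{equation}\label{eq:barrier}
\log|u(x)|\le\psi(|x|)-D,\qquad x\in B .
\end{equation}
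In particular $\log m(0,\frac12)\le e^2-D$, while $m(0,1)\ge1$. So $D\lesssim\sqrt\lambda$ by \eqref{eq:growth} and \eqref{eq:DF}. Let $D_0$ be a large constant, to be fixed in Case II.

\smallskip
\textbf{Case I: $D\le D_0$.}
Here $|y|\le s_0$ for a constant $s_0<1$. Put $B'=B(0,\frac{1+s_0}2)$. By \eqref{eq:barrier} and the gradient estimate, $|\nabla u|\lesssim1$ on a fixed neighbourhood of $\overline{B'}$. Let $y^-$ minimize $u$ over $\overline{B'}$. Since $u(0)=0$ and $u(y)=1$, Harnack's inequality for $u-u(y^-)$ gives $-u(y^-)\gtrsim1$. Thus $u>0$ on $B(y,c)$ and $u<0$ on $B(y^-,c)$, where we take $c$ so small that $(B')_{2c}\subset B$.

Every line parallel to the segment $[y,y^-]$ and at distance less than $c$ from it contains a zero of $u$ between these two balls. It therefore meets $Z_\delta\cap B$ in length at least $\min(\delta,c)$. Fubini's theorem gives (I).

\smallskip
\textbf{Case II: $D>D_0$.}
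Below, $o(\cdot)$ refers to $D\to\infty$, uniformly in $B$ and $u$, and $D_0$ is taken large enough for each step. Let $K$ be the least power of $A$ with $K\ge(\log D)^{8dp}$, and put
\[
r=(1-|y|)^2=(\log D)^{-2},\qquad\rho=r/K,\qquad\sigma=(\log K)^{-2},\qquad\gamma=\frac1{4p}.
\]
Since $D\lesssim\sqrt\lambda$, we have $1/L\le\rho\le1/2$.

\emph{Step 1: growth near $y$.} For $|s-|y||\le40\sqrt d\,r$, the derivative $(\log\psi)'(s)=(1-s)^{-2}$ lies between $1/(2r)$ and $2/r$. As $1-e^{-1/4}>1/5$, we obtain from \eqref{eq:barrier} that
\begin{alignat}{2}
\log|u(x)|&\le-D/5&\qquad&\text{if }|x|\le|y|-r/2,\label{eq:inner}\\
\log|u(x)|&\le CD|x-y|/r&\qquad&\text{if }|x-y|\le40\sqrt d\,r.\notag
\end{alignat}
If $|x-y|\le s\le\sqrt d\,r$, then $m(x,2s)\ge1$ and $\log m(x,32s)\lesssim Ds/r$. By \eqref{eq:freq},
\begin{equation}\label{eq:near}
\beta(x,8s)\lesssim1+Ds/r .
\end{equation}

\emph{Step 2: good tunnels.} Let $Q\subset B$ be a cube of side $r$ with two opposite faces centred at $y$ and $y-ry/|y|$. By \eqref{eq:near}, $\N(Q)\lesssim D$. Divide $Q$ into $K^d$ cubes of side $\rho$, and group them into columns parallel to $y$. The axis of a column runs from a point $x^-$ to a point $x^+$ on the face through $y$. Call the column a \emph{tunnel} if $|x^+-y|\le\sigma r$. There are $\gtrsim(\sigma K)^{d-1}$ tunnels.

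Since $DK^{-\gamma}>3/2$, Theorem \ref{thm:cubes} shows that the number of cubes with $\N(q)>DK^{-\gamma}$ is
\[
\lesssim K^{d-3/2+p\gamma}=K^{d-5/4}=o\big((\sigma K)^{d-1}\big).
\]
So at least half of the tunnels contain no such cube. We call these \emph{good}.

\emph{Step 3: zeros in a good tunnel.} Put $f(x)=\log m(x,\rho/8)$. By \eqref{eq:inner}, $f(x^-)\le-D/5$. Since $m(x^+,2\sigma r)\ge1$, the estimates \eqref{eq:growth} and \eqref{eq:near} give
\[
-f(x^+)\le C(1+\sigma D)\log K=o(D).
\]
Hence $f$ increases by at least $D/10$ along the axis.

If $x,x'$ lie in one cube $q$ and $|x-x'|\le\rho/8$, then
\[
f(x')-f(x)\le\log\frac{m(x,\rho/4)}{m(x,\rho/8)}.
\]
The right side is $\lesssim1+\N(q)$ by \eqref{eq:growth}. If $\dist(q,Z)>\rho$, it is $\lesssim1$ by Harnack's inequality. Suppose that exactly $\nu$ cubes of a good tunnel are within distance $\rho$ of $Z$. Summing over $8K$ equal steps along the axis, we find
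\[
D\lesssim K+\nu DK^{-\gamma}.
\]
As $K=o(D)$, it follows that $\nu\gtrsim K^\gamma$.

\emph{Step 4: counting.} For each of these cubes, in each good tunnel, choose a zero within distance $\rho$ of it. A maximal $2\rho$-separated subset of the chosen zeros has cardinality
\[
\gtrsim K^\gamma(\sigma K)^{d-1}=K^\gamma(\sigma r)^{d-1}\rho^{1-d}\ge\sigma^{d-1}(\log D)^2\rho^{1-d}.
\]
Since $\sigma^{d-1}(\log D)^2\to\infty$, there are at least $\rho^{1-d}$ such points. The balls of radius $\rho$ around them are disjoint, and they lie in $B$ because $r=o(1-|y|)$. This is (II).
\end{proof}

\begin{proof}[Proof of \eqref{low}]
We claim that, for every small ball $B$ of radius $R\ge\delta$ centred at a zero of $u$,
\begin{equation}\label{eq:local}
|Z_\delta\cap B|\ge cL^{1-d}\delta R^{d-1}.
\end{equation}
We use induction on $\lfloor\log_2(R/\delta)\rfloor$. If (I) holds, we are done. If (II) holds with $\rho<\delta$, then $\delta>R/L$, and \eqref{eq:local} follows because $Z_\delta\cap B$ contains a ball of radius $\delta$. If (II) holds with $\rho\ge\delta$, we add up \eqref{eq:local} for the $(R/\rho)^{d-1}$ or more smaller balls. This gives \eqref{eq:local} for $B$ with the same constant $c$.

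Now take $R=r_0/\sqrt\lambda$, with $r_0$ so small that $2R\le r_2$ for all $\lambda$. Since $N_\varphi$ is $C/\sqrt\lambda$-dense, a maximal $4R$-separated subset $\{z_i\}$ of $Z\cap(M\times[0,1])$ has $\gtrsim R^{-d}$ points. The coordinate balls $B(z_i,R)\subset B_g(z_i,2R)$ are disjoint and lie in $M\times[-1,2]$. Within them, $Z_{\delta/2}\subset T_{\varphi,\delta}\times\RR$. Summing \eqref{eq:local}, with $L$ the largest of its values over the charts, we get $|T_{\varphi,\delta}|\gtrsim L^{1-d}\delta/R$. This is \eqref{low}.
\end{proof}

\begin{proof}[Proof of \eqref{up}]
First let $q$ be a small cube of side $\ell\ge\delta$ with $\N(q)\le3/2$. We show that
\begin{equation}\label{eq:graph}
|(Z\cap q)_\delta|\lesssim\delta\ell^{d-1}.
\end{equation}
Let $z\in Z\cap q$ and $H=h(z,\ell)$. By \eqref{eq:sup} and interior estimates, $|\nabla^2u|\lesssim H/\ell^2$ on $B(z,\ell/8)$. For $\sigma\le1/16$, the estimate \eqref{eq:h} and Taylor's formula give
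\[
\sigma^{3/2}H\lesssim h(z,\sigma\ell)\lesssim\sigma\ell|\nabla u(z)|+\sigma^2H .
\]
Taking $\sigma$ to be a small constant, we get $|\nabla u(z)|\gtrsim H/\ell$. Hence $|\nabla u-\nabla u(z)|\le\frac12|\nabla u(z)|$ on $B(z,c\ell)$. So $Z\cap B(z,c\ell)$ is contained in a Lipschitz graph with Lipschitz constant at most $1$. A bounded number of such balls covers $Z\cap q$, and \eqref{eq:graph} follows.

Now fix a small cube $Q$, and let $\delta\le\ell(Q)$. The $k$-th generation is the partition of $Q$ into $A^{kd}$ equal cubes. Let $k_*$ be the last generation whose cubes have side at least $\delta$. Subdivide $Q$ repeatedly, stopping at a cube $q$ as soon as $\N(q)\le3/2$ or $q$ belongs to generation $k_*$.

Each stopped cube of generation $k\ge1$ has a parent with $\N>3/2$. By Theorem \ref{thm:cubes} and \eqref{eq:DF}, generation $k$ contains $\lesssim\lambda^{p/2}A^{k(d-3/2)}$ stopped cubes. All stopped cubes satisfy \eqref{eq:graph}; in generation $k_*$ this is trivial, since their side is less than $A\delta$. Therefore
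\[
|(Z\cap Q)_\delta|\lesssim\sum_{k\ge0}\lambda^{p/2}A^{k(d-3/2)}\cdot\delta A^{-k(d-1)}\lesssim\lambda^{p/2}\delta .
\]
Finally, cover $M\times[0,1]$ by a fixed finite family of small cubes $Q$. If $r_0$ is small, the sets $(Z\cap Q)_{2\delta}$ cover $T_{\varphi,\delta}\times[0,1]$, and $2\delta\le\ell(Q)$. This proves \eqref{up}, with $2\kappa$ the largest value of $p$ over the charts.
\end{proof}

\section{Appendix: the number of cubes with large frequency}

It remains to prove Theorem \ref{thm:cubes}. We first establish a maximum principle for limits of $|u|^{1/\tau}$ as $\tau\to\infty$. We then use it to locate the points of nearly maximal frequency, and finally we count cubes.

\subsection{A maximum principle}
Let $g_j$ be metrics on open sets exhausting $\RR^d$, which converge to the Euclidean metric smoothly on compact sets. Let $u_j$ be $g_j$-harmonic, and let $\tau_j\to\infty$. Define
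\begin{equation}\label{eq:F}
F(y)=\limsup_{j\to\infty,\ x\to y}|u_j(x)|^{1/\tau_j}.
\end{equation}

\begin{lemma}\label{lem:max}
Let $\Omega\subset\RR^d$ be bounded and open, and let $\Phi$ be smooth near $\overline\Omega$. Suppose there are constants $0<\mu<\mu'$ such that, on $\overline\Omega$,
\begin{equation}\label{eq:weight}
\nabla^2\Phi(\xi,\xi)<\mu|\xi|^2\ \text{ for }\xi\ne0,\qquad\nabla^2\Phi(\nabla\Phi,\nabla\Phi)<-\mu'|\nabla\Phi|^2 .
\end{equation}
If $F<e^\Phi$ on $\pa\Omega$, then $F<e^\Phi$ in $\Omega$.
\end{lemma}

\begin{proof}
For large $j$, the inequalities \eqref{eq:weight} also hold with respect to $g_j$, and $|\nabla\Phi|$ is bounded below. We compute in that metric and write $\tau=\tau_j$. Constants in this proof may depend on $\Omega$ and $\Phi$, but not on $j$. For real $v\in C_c^\infty(\Omega)$,
\[
e^{-\tau\Phi}\Delta(e^{\tau\Phi}v)=Sv+Jv,\qquad
Sv=\Delta v+\tau^2|\nabla\Phi|^2v,\qquad Jv=\tau(2\nabla\Phi\cdot\nabla v+v\Delta\Phi).
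\]
Integrating by parts and using \eqref{eq:weight}, we get
\begin{align*}
2\langle Sv,Jv\rangle&=-4\tau\int\nabla^2\Phi(\nabla v,\nabla v)-4\tau^3\int\nabla^2\Phi(\nabla\Phi,\nabla\Phi)v^2+\tau\int v^2\Delta^2\Phi\\
&\ge4\tau\mu\langle Sv,v\rangle+4\tau^3(\mu'-\mu)\int|\nabla\Phi|^2v^2-C\tau\|v\|_2^2 .
\end{align*}
Since $\|Sv\|_2^2+4\tau\mu\langle Sv,v\rangle\ge-4\tau^2\mu^2\|v\|_2^2$, we obtain for large $j$ the Carleman estimate
\begin{equation}\label{eq:carleman}
\tau^{3/2}\|v\|_2\lesssim\|e^{-\tau\Phi}\Delta(e^{\tau\Phi}v)\|_2 .
\end{equation}

By compactness of $\pa\Omega$, there are $\varepsilon>0$ and a neighbourhood $W$ of $\pa\Omega$ such that $|u_j|\le e^{\tau(\Phi-\varepsilon)}$ on $W$ for all large $j$. Given $z\in\Omega$, fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\{z\}\cup(\Omega\setminus W)$. The constants below may also depend on $\chi$.

On balls of radius $1/\tau$, the weight $e^{\tau\Phi}$ varies by a bounded factor. The gradient estimate on such balls gives $|\Delta(\chi u_j)|\lesssim\tau e^{\tau(\Phi-\varepsilon)}$. By \eqref{eq:carleman}, $\|e^{-\tau\Phi}\chi u_j\|_2\lesssim e^{-\varepsilon\tau}$. The $L^2$--$L^\infty$ estimate on such balls now gives $|u_j|\lesssim\tau^{d/2}e^{\tau(\Phi-\varepsilon)}$ in a fixed neighbourhood of $z$. Hence $F(z)\le e^{\Phi(z)-\varepsilon}$.
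\end{proof}

\subsection{Points of nearly maximal frequency}

\begin{lemma}\label{lem:flat}
For each $\eta>0$ there is $\theta\in(0,1)$, independent of the eigenfunction, with the following property. Let $q$ be a small cube of side $\ell\le\theta r_2$, let $N\ge3/2$, and suppose that $\beta(x,\ell/\theta)\le N$ for all $x\in q$. Then
\[
E=\{x\in q:\beta(x,\ell)\ge(1-\theta)N\}
\]
lies within distance $\eta\ell$ of an affine plane of dimension $d-2$.
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $\theta_j\to0$, with data $u_j,q_j,\ell_j,N_j,E_j$. Then we can choose $x_j^1,\dots,x_j^d\in E_j$, each at distance at least $\eta\ell_j$ from the affine span of the preceding ones. Their barycentre lies in $q_j$. Move it to the origin, and rescale coordinates and metric by $1/\ell_j$; note that $\ell_j\to0$.

Pass to a subsequence and make one linear change of coordinates. We may then assume that the metrics converge to the Euclidean one smoothly on compact sets, and that $x_j^i\to x^i$, where $x^1,\dots,x^d$ are the vertices of a nondegenerate simplex in $\{y_d=0\}$ with barycentre $0$. Write $h_j$ for the function $h$ of the rescaled $u_j$, and normalize $h_j(x_j^1,1)=1$. For fixed $1\le r<R$, monotonicity and \eqref{eq:h} give
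\begin{equation}\label{eq:pinch}
\lim_j\Big(\frac{h_j(x_j^i,R)}{h_j(x_j^i,r)}\Big)^{1/N_j}=\frac Rr,\qquad
\limsup_j\Big(\frac{h_j(0,R)}{h_j(0,r)}\Big)^{1/N_j}\le\frac Rr .
\end{equation}
After passing to a further subsequence, there are two cases.

\smallskip
\textbf{Case I: $N_j\to N<\infty$.}
By \eqref{eq:sup} and \eqref{eq:pinch}, a subsequence of $u_j$ converges locally uniformly to a harmonic function $v\not\equiv0$ on $\RR^d$. For $R\ge1$, the mean of $v^2$ over $\pa B(x^i,R)$ is a constant multiple of $R^{2N}$. Expanding in spherical harmonics, we see that $v$ is homogeneous of degree $N$ about each $x^i$. Thus $(y-x^i)\cdot\nabla v=Nv$ for all $i$. Subtracting these identities shows that $v$ depends only on $y_d$. So $v$ is affine, which contradicts $N\ge3/2$.

\smallskip
\textbf{Case II: $N_j\to\infty$.}
Define $F$ by \eqref{eq:F} with $\tau_j=N_j$, and write $y=(y',y_d)$.

\emph{Step 1: two bounds for $F$.} Put $m_j(x,r)=\sup_{B(x,r)}|u_j|^{1/N_j}$. The constants in \eqref{eq:sup} disappear on taking $N_j$-th roots, and $\sigma$ there is arbitrary. So for $1<r<R$ we have
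\[
m_j(x^1,r)\to r,\qquad\frac{m_j(x^i,R)}{m_j(x^i,r)}\to\frac Rr,\qquad\limsup_j\frac{m_j(0,R)}{m_j(0,r)}\le\frac Rr .
\]
By the first relation and inclusion of balls, for any fixed $x$ and large $R$, all limit points of $m_j(x,R)$ lie within $|x-x^1|$ of $R$. Letting $R\to\infty$ in the other two relations, we obtain
\begin{equation}\label{eq:two}
m_j(x^i,r)\to r,\qquad\liminf_jm_j(0,r)\ge r\qquad(r>1).
\end{equation}
In particular $F(y)\le\max(1,|y-x^i|)$ for every $i$. Since $0$ is in the relative interior of the simplex, there is $a\in(0,1]$ with $2\max_i y\cdot x^i\ge a|y'|$ for all $y$. With $b=\max_i|x^i|^2$, it follows that for large $|y|$,
\begin{equation}\label{eq:Fup}
F(y)^2\le\min_i|y-x^i|^2\le|y|^2-a|y'|+b .
\end{equation}
On the other hand, by \eqref{eq:two}, for each $r>1$ there is a point $z$ with $F(z)\ge r\ge|z|$. As $r\to\infty$, the upper bounds on $F$ force $|z|\to\infty$ and $|z'|\le b/a$. Hence $t:=z_d$ satisfies $|t|\to\infty$.

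\emph{Step 2: a comparison function.} Put $\varepsilon=a^2/(b+2)^2\le1/4$, and define
\begin{gather*}
\Omega=\big\{y:\ a|y'|<b+2,\ \ \tfrac\varepsilon2(y_d-t)^2<b+2\big\},\\
P(y)=|y|^2-\varepsilon|y'|^2+\tfrac\varepsilon2(y_d-t)^2 .
\end{gather*}
The cylinder $\Omega$ contains $z$, and its size does not depend on $t$. On $\overline\Omega$ we have $\varepsilon|y'|^2\le1$. So for large $|t|$, the bound \eqref{eq:Fup} gives
\[
F^2-P\le b+1-a|y'|-\tfrac\varepsilon2(y_d-t)^2\le-1\qquad\text{on }\pa\Omega .
\]
However, $F(z)^2\ge|z|^2\ge P(z)$. This contradicts Lemma \ref{lem:max}, provided that $\Phi=\frac12\log P$ satisfies \eqref{eq:weight}.

To check this, let $|t|\to\infty$. Uniformly on $\overline\Omega$, we have $P=t^2+O(|t|)$ and $\nabla P=2te_d+O(1)$. Hence $t\nabla\Phi\to e_d$ and
\[
t^2\nabla^2\Phi=\frac{t^2}{2P}\Big(\nabla^2P-\frac{\nabla P\otimes\nabla P}{P}\Big)\longrightarrow\operatorname{diag}\big(1-\varepsilon,\dots,1-\varepsilon,\,-(1-\tfrac\varepsilon2)\big).
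\]
So \eqref{eq:weight} holds for large $|t|$, with $\mu=(1-\frac56\varepsilon)t^{-2}$ and $\mu'=(1-\frac23\varepsilon)t^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubes}}
Divide a cube of side $\ell$ into $A^d$ equal subcubes, which we call its children. At most $C(d)A^{d-2}$ of them come within distance $\ell/A$ of a given $(d-2)$-plane. Fix $A$ so large that this number is at most $G-1$, where $G=A^{d-3/2}$. Take $\theta$ from Lemma \ref{lem:flat} with $\eta=1/A$. Then choose an integer $k_0$ and a number $p\ge1$ such that
\[
A^{-k_0}\le\theta,\qquad A^{d(k_0+1)}(1-\theta)^p\le1 .
\]
Let $\Sigma_k$ be the sum in the theorem for $K=A^k$.

Consider a cube $q$ of generation $k\ge k_0$ with $\N(q)>3/2$, and let $\hat q$ be its ancestor in generation $k-k_0$. Since $\ell(q)/\theta\le\ell(\hat q)$, Lemma \ref{lem:flat} applies to $q$ with $N=\N(\hat q)>3/2$. By monotonicity, each child $q'$ of $q$ with $\N(q')\ge(1-\theta)\N(\hat q)$ meets the set $E$. So there are at most $G-1$ such children, and
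\[
\sum_{q'\text{ child of }q}\N(q')^p\le(G-1)\N(q)^p+A^d(1-\theta)^p\N(\hat q)^p .
\]
Every cube counted in $\Sigma_{k+1}$ is a child of such a $q$, and each $\hat q$ is the ancestor of $A^{dk_0}$ cubes of generation $k$. Summing over $q$ gives
\[
\Sigma_{k+1}\le(G-1)\Sigma_k+\Sigma_{k-k_0},\qquad k\ge k_0 .
\]
For $k\le k_0$ we have $\Sigma_k\le A^{dk_0}\N(Q)^p$. By induction, $\Sigma_k\le A^{dk_0}G^k\N(Q)^p$ for all $k$. Since $G^k=K^{d-3/2}$, the theorem is proved. \qed

\end{document}
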